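\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,times}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{abstract}
We prove that every proper pseudoholomorphic map between smoothly bounded pseudoconvex domains of finite D'Angelo type in almost complex manifolds of real dimension four extends smoothly to the boundary. In particular Fefferman's mapping theorem holds for these domains. The result is local, covers all finite types and requires no plurisubharmonic defining function. As an application we obtain a reflection principle for real analytic data.
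\end{abstract}
\title[Fefferman's theorem for almost complex domains of finite type]
{Fefferman's theorem for pseudoconvex domains of finite type in four dimensional almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q60, 32H40, 32T25, 32H35, 32F45}
\keywords{Almost complex structure, proper map, boundary regularity, D'Angelo type, scaling method}
\maketitle
\tableofcontents

\section*{Introduction}

By a theorem of C.Fefferman \cite{fe}, a biholomorphism between smoothly bounded strictly pseudoconvex domains of $\C^n$ extends to a diffeomorphism of their closures. The CR geometry of the boundary is therefore an invariant of the domain. Smooth extension also holds for pseudoconvex domains of finite type and for proper maps, by the work of S.Bell-E.Ligocka \cite{bl}, S.Bell-D.Catlin \cite{bc1,bc2} and K.Diederich-J.E.Forn\ae ss \cite{df2}. These results rest on the regularity of the Bergman projection. This tool is not available on a generic almost complex manifold, which has no nonconstant holomorphic function even locally.

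For strictly pseudoconvex domains in almost complex manifolds, Fefferman's theorem was proved by B.Coupet-H.Gaussier-A.Sukhov \cite{cgs} in dimension four and by H.Gaussier-A.Sukhov \cite{gs2} in all dimensions. L.Blanc-Centi \cite{bla} treated proper maps. The method uses the fact that the conormal bundle of the boundary is totally real, which fails at every weakly pseudoconvex point. Domains of finite type were studied by F.Bertrand \cite{be1,be2}. In dimension four, and assuming that the defining functions are plurisubharmonic, he proved that biholomorphisms extend as H\"older homeomorphisms \cite{be1}. To our knowledge, no higher regularity was known at weakly pseudoconvex points of a nonintegrable structure.

\vskip 0.3cm
Our main result settles the question in dimension four.

\vskip 0.3cm
\noindent{\bf Theorem A}.
{\it Let $(M,J)$ and $(M',J')$ be smooth almost complex manifolds of dimension four. Let $D\Subset M$ and $D'\Subset M'$ be domains with nonempty smooth pseudoconvex boundaries of finite D'Angelo type. Then every proper $(J,J')$-holomorphic map $f:D\to D'$ extends to a $\mathcal C^\infty$ map $\overline D\to\overline{D'}$. In particular every biholomorphism $D\to D'$ extends to a $\mathcal C^\infty$ diffeomorphism of the closures.}
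\vskip 0.3cm

Pseudoconvexity is understood in the sense of the Levi form of the boundary. We do not assume that the domains are hyperbolic, or that they carry any plurisubharmonic function. Theorem A follows from a local statement (see also Theorem \ref{main}).

\vskip 0.3cm
\noindent{\bf Theorem B}.
{\it Let $D$ and $D'$ be domains in smooth four dimensional almost complex manifolds. Let $\Gamma\subset\partial D$ and $\Gamma'\subset\partial D'$ be open pieces of the boundaries which are smooth, pseudoconvex and of finite type. Let $f:D\to D'$ be pseudoholomorphic. Assume that for some compact set $K'\subset\Gamma'$ we have $\dist(f(a),K')\to0$ whenever $a$ tends to a point of $\Gamma$. Then $f$ extends smoothly to $D\cup\Gamma$.}
\vskip 0.3cm

As an application we show that the type at $p\in\Gamma$ is a multiple of the type at $f(p)$, and that the two are equal exactly when $d_pf$ is invertible (Corollary \ref{cortype}). We also obtain a reflection principle (see also Theorem \ref{analytic}). For discs attached to a totally real submanifold, such a principle is due to S.Ivashkovich-A.Sukhov \cite{is}.

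\vskip 0.3cm
\noindent{\bf Theorem C}.
{\it If in Theorem B the manifolds, the structures and the hypersurfaces $\Gamma$, $\Gamma'$ are real analytic, then $f$ extends pseudoholomorphically to a neighborhood of each point of $\Gamma$.}
\vskip 0.3cm

The proof applies the scaling method twice. We first rescale $f$ in polynomial charts adapted to the boundary, in the spirit of D.Catlin \cite{ca2} and F.Berteloot \cite{bt}. The limits are holomorphic maps between model domains of $\C^2$, and a Liouville theorem shows that they are polynomial. So, near the boundary, $f$ is close to a polynomial map at every small scale. We then rescale the \emph{error} of the best polynomial approximation. If it did not decay faster than a given power of the scale, the normalized errors would converge to a solution of a linear boundary value problem. A second Liouville theorem shows that this solution is again a polynomial, which contradicts the choice of the approximation. This scheme is modelled on L.Simon's proof of the Schauder estimates \cite{si}. It uses neither the Bergman projection nor subelliptic estimates, and it is not affected by the fact that the model changes with the point and with the scale.

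Sections 2 and 3 provide the charts, the barriers and the estimates of the Kobayashi pseudometric that we need. The theorems are proved in Section 4, and the two Liouville theorems in the Appendix.

\section{Preliminaries}

We denote by $\D$ the unit disc. We write $X\lesssim Y$ if $X\le CY$ with a uniform constant $C$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. On $\C^2$ we use coordinates $(z,w)$, with $w=x+it$, and the norm $\max(|z|,|w|)$. The closed ball of radius $R$ centered at the origin is $B_R$. Smooth means $\mathcal C^\infty$, and polynomials are polynomials in the real coordinates unless they are called holomorphic.

\subsection{Almost complex manifolds and pseudoholomorphic discs}

Let $(M,J)$ be a smooth almost complex manifold of dimension four, with a fixed Hermitian metric. The standard structure of $\C^n$ is $J_{st}$. A map $f$ with values in $(M',J')$ is \emph{pseudoholomorphic} if $df\circ J=J'\circ df$. The \emph{Kobayashi pseudometric} $K_\Omega(a,v)$ of an open set $\Omega\subset M$ is the infimum of the numbers $1/r>0$ for which there is a $J$-holomorphic disc $u:\D\to\Omega$ with $u(0)=a$ and $d_0u(1)=rv$. It does not increase under pseudoholomorphic maps.

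We use two existence results (\cite{nw} and \cite[Proposition 1.1]{ir}). There are germs of $J$-holomorphic discs with prescribed center and prescribed derivatives along the real axis, up to any finite order. If $J$ is close enough to $J_{st}$ in the $\mathcal C^2$ norm on a given ball, then the Kobayashi pseudometric of the ball at its center is bounded by $C|v|$, uniformly in $J$.

\subsection{Levi geometry}

For a real function $u$ we set $d^cu=-du\circ J$ and
$$\LL u(v)=dd^cu(v,Jv),\qquad \partial u(v)=du(v)-i\,du(Jv).$$
The \emph{Levi form} $\LL u(v)$ is the Laplacian at $0$ of the composition of $u$ with any $J$-holomorphic disc whose derivative at $0$ is $v$ \cite[Lemma 1.2]{ir}. It is therefore nonpositive at a local maximum, and
\begin{align*}
\LL(\chi\circ u)&=\chi'\LL u+\chi''|\partial u|^2,\\
\LL(u_1u_2)&=u_1\LL u_2+u_2\LL u_1+2\re(\partial u_1\overline{\partial u_2}).
\end{align*}
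A smooth function $u$ is \emph{plurisubharmonic} if $\LL u\ge0$, and \emph{strictly} so if $\LL u$ is positive definite. If $f$ is pseudoholomorphic, then $\LL_J(u\circ f)(v)=\LL_{J'}u(df(v))$.

The trace $\Delta_Ju=\sum_k\LL u(e_k)$ over an orthonormal frame is an elliptic operator. In coordinates $y^i$ of the target, a pseudoholomorphic map satisfies the semilinear elliptic system
\begin{equation}\label{ell}
\Delta_J(y^i\circ f)=\sum_k\LL_{J'}y^i\,(df(e_k)).
\end{equation}
Hence, if the structures converge smoothly, a sequence of pseudoholomorphic maps that is locally bounded in $\mathcal C^1$ has a subsequence converging smoothly on compact sets.

\begin{defi}
Let $\Gamma$ be an open subset of $\partial D$ near which $D=\{\rho<0\}$, with $\rho$ smooth and $d\rho\ne0$. Let $T^J\Gamma=T\Gamma\cap JT\Gamma$. The \emph{Levi function} is $\ell(q)=\LL\rho(e)$, where $e\in T^J_q\Gamma$ is any unit vector. We call $\Gamma$ \emph{pseudoconvex} if $\ell\ge0$. The \emph{type} at $q\in\Gamma$ is the supremum of the orders of vanishing at $0$ of $\rho\circ u$, over all $J$-holomorphic discs with $u(0)=q$ and $d_0u\neq0$.
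\end{defi}

This is the regular type (see \cite{bm,be1}). It is at most the D'Angelo type, and only its finiteness will be used. From now on $\Gamma$ is pseudoconvex and of finite type at every point. Near a compact subset of $\Gamma$, pseudoconvexity gives
\begin{equation}\label{psc}
\LL\rho(v)\ge-C|v|\big(|\rho||v|+|\partial\rho(v)|\big).
\end{equation}

\section{Construction of plurisubharmonic barriers}

This section is devoted to the comparison of the distances from $a$ and from $f(a)$ to the boundaries (Proposition \ref{hopf}). We begin with a local description of $\Gamma$.

\subsection{Pseudoconvex hypersurfaces of finite type}

Fix an integer $m\ge2$. Let $\G$ be the group of the maps
$$(z,w)\mapsto(Az+z_0,\ \sigma w+H(z)),$$
where $A$ is a real linear automorphism of $\C$, $z_0\in\C$, $\sigma>0$, and $H$ is a complex valued polynomial of degree at most $m$. We give $\G$ the topology of the coefficients. The monomials $z^j$ and $\bar z^j$, $j\geq0$, are called \emph{pure}. We write a structure $J$ on $\C^2$ in blocks $J_{ik}$, so that $J_{21}$ maps the $z$-plane to the $w$-plane.

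\begin{lem}\label{normal}
Let $J$ be defined near a point $q\in\{x=0\}$, with $J(q)\partial_x=\partial_t$. There is a unique map $\Psi(z,w)=q+(Az,w+H(z))$ in $\G$, with $A(1)=1$ and $H(0)=0$, such that
\begin{enumerate}
\item $\Psi^*J(0)=J_{st}$,
\item $(\Psi^*J)_{21}(z,0)=O(|z|^m)$,
\item $\re H$ has no pure terms.
\end{enumerate}
It depends continuously on $q$ and on the $(m-1)$-jet of $J$ at $q$.
\end{lem}

\begin{proof}
Conditions (1) and (3) force $d_0\Psi$ to map the $z$-plane complex linearly onto the complex tangent line of $\{x=0\}$ at $q$. This line is transverse to the $w$-plane, so the normalization $A(1)=1$ determines the linear part of $\Psi$.

Suppose now that $J(0)=J_{st}$ and $J_{21}(z,0)=O(|z|^{k-1})$, with $2\le k\le m$. Since $J_{21}J_{11}+J_{22}J_{21}=0$, the term of degree $k-1$ of $J_{21}(z,0)$ is an antilinear map $\xi\mapsto c(z)\bar\xi$. Let $\eta(z)=O(|z|^k)$ be smooth and let $S(z,w)=(z,w+\eta(z))$. Then
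$$(S^*J)_{21}=J_{21}+J_{22}\,d\eta-d\eta\,J_{11}-d\eta\,J_{12}\,d\eta,$$
where the blocks of $J$ are evaluated at $S(z,w)$. Hence
\begin{equation}\label{shear}
(S^*J)_{21}(z,0)\,\xi=\big(c(z)+2i\eta_{\bar z}(z)\big)\bar\xi+O(|z|^k|\xi|).
\end{equation}
The homogeneous solutions of degree $k$ of $2i\eta_{\bar z}=-c$ differ by multiples of $z^k$. For exactly one of them $\re\eta$ has no pure terms. This determines the homogeneous parts of $H$ one after the other, continuously in the data.
\end{proof}

Fix $p\in\Gamma$. Choose coordinates $(z,t)$ on $\Gamma$, centered at $p$, with $\partial_t$ transverse to $T^J\Gamma$ and $-J\partial_t$ pointing out of $D$. Extend them along $-J\partial_t$. We get a coordinate neighborhood $U$ of $p$ in which
$$D=\{x<0\},\qquad J\partial_x=\partial_t\ \text{ along }\Gamma .$$
For $q\in\Gamma\cap U$ let $\Psi_q$ be given by Lemma \ref{normal}. Then $x\circ\Psi_q=\re w+P^q(z)$, where $P^q$ is a real polynomial of degree at most $m$ without pure terms.

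\begin{lem}\label{type}
If $P^q=0$, the type at $q$ is greater than $m$. Otherwise it is the order of vanishing of $P^q$ at $0$.
\end{lem}

\begin{proof}
In the chart $\Psi_q$, a regular disc with order of contact at least two is a graph $w=\eta(z)=O(|z|^2)$. By (\ref{shear}), if $\eta$ vanishes to an order $k\le m$, its leading term is a multiple of $z^k$. Its real part cannot cancel any term of $P^q$. So the order of contact is at most the order of $P^q$. On the other hand, there is a disc whose derivatives along the real axis agree with those of $\zeta\mapsto(\zeta,0)$ up to order $m$. For this disc $\eta=O(|z|^{m+1})$ on the real axis, hence everywhere by the form of the leading term. This gives the remaining assertions.
\end{proof}

In particular the type is locally bounded. We take $m$ at least equal to the type at $p$. After shrinking $U$, we have $\|P^q\|\approx1$, where $\|\cdot\|$ is the sum of the moduli of the coefficients. For $\delta>0$ define $\tau(q,\delta)>0$ by $\|P^q(\tau\,\cdot)\|=\delta$. Then
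\begin{equation}\label{tau}
\sigma^{1/2}\le\frac{\tau(q,\sigma\delta)}{\tau(q,\delta)}\le\sigma^{1/m}\quad(0<\sigma\le1),\qquad
\delta^{1/2}\lesssim\tau(q,\delta)\lesssim\delta^{1/m}\quad(\delta\leq1).
\end{equation}

Write a point $a\in D\cap U$ as $a=q_a-(0,\delta_a)$, with $q_a\in\Gamma$. We call $q_a$ the \emph{foot} of $a$, and we set $\tau_a=\tau(q_a,\delta_a)$ and
$$\Phi_a(z,w)=\Psi_{q_a}(\tau_az,\delta_aw),\qquad J_a=\Phi_a^*J,\qquad P_a(z)=\delta_a^{-1}P^{q_a}(\tau_az).$$
Thus $\Phi_a\in\G$, $\|P_a\|=1$, and $\Phi_a(o)=a$ with $o=(0,-1)$. For a real polynomial $P$ we put $\rho_P=\re w+P(z)$ and $\Omega_P=\{\rho_P<0\}$, and we abbreviate $\rho_a=\rho_{P_a}$, $\Omega_a=\Omega_{P_a}$. Then $x\circ\Phi_a=\delta_a\rho_a$. On the ball $B^0=o+B_{1/4}$ we have $-2\le\rho_a\le-1/2$.

A \emph{model polynomial} is a nonzero real subharmonic polynomial of degree at most $m$ without pure terms. For such a polynomial $\Delta P\not\equiv0$.

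\emph{Convention.} All estimates are uniform for $a$ in a compact subset of $U$. A statement that involves a parameter, such as a radius $R$, is asserted for $\delta_a$ small enough, depending on this parameter.

\begin{lem}\label{conv}
\begin{enumerate}
\item As $\delta_a\to0$, the structure $J_a$ converges to $J_{st}$ smoothly on compact sets.
\item For every $\alpha$ there is $n$ such that, on each $B_R$, the structure $J_a$ differs by $O(\delta_a^\alpha)$ from its Taylor polynomial of degree $n$ at the origin.
\item Every limit of polynomials $P_a$ with $\delta_a\to0$ is a model polynomial.
\end{enumerate}
\end{lem}

\begin{proof}
The blocks of $J_a$ are those of $\Psi_{q_a}^*J$, evaluated at $(\tau_az,\delta_aw)$. The block $21$ is multiplied by $\tau_a/\delta_a$ and the block $12$ by $\delta_a/\tau_a$. We have $(\Psi_{q_a}^*J)_{21}=O(|z|^m+|w|)$ and $\tau_a^m\lesssim\delta_a\lesssim\tau_a^2$. So $J_a-J_{st}$ and each of its derivatives are $O(\tau_a)$ on $B_R$. The derivatives of order $k\geq 1$ are also $O(\tau_a^{k+1}/\delta_a)$, which gives (2). Finally pseudoconvexity passes to the limit, so a limit of the $P_a$ is subharmonic. It has norm one and no pure terms.
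\end{proof}

The appendix of \cite{be1} suggests that polynomial scalings cannot converge to $J_{st}$ when the type exceeds four. The computation there tries to cancel the terms of $J_{21}$ by changing the first coordinate. By (\ref{shear}), they are cancelled by nonholomorphic terms in the second one.

\begin{lem}\label{levi}
Some derivative of $\ell$ of order at most $m-2$, along sections of $T^J\Gamma$, does not vanish at $p$.
\end{lem}

\begin{proof}
The vanishing of all these derivatives is unaffected if $\ell$ is multiplied by a positive function. Let $q_a=p$ and $\delta_a\to0$. Let $X_1,X_2$ be the $J_a$-complex tangent fields of $\partial\Omega_a$ that project to the two real coordinate fields of the $z$-plane. Along a subsequence, these fields converge smoothly and $\LL_{J_a}\rho_a(X_1)$ converges smoothly to $\Delta P(z)$, for a model polynomial $P$. If the lemma failed, $\Delta P$ would vanish at $0$ to order greater than $m-2$, and hence identically.
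\end{proof}

\subsection{Construction of the barriers}

The next lemma is a quantitative form of the construction of bounded weights by stratification, due to D.Catlin \cite{ca1}.

\begin{lem}\label{weights}
Let $K\subset\Gamma$ be compact. There are a neighborhood $W$ of $K$ and $\kappa>0$ with the following property. For each small $s>0$ there is a smooth function $\lambda_s$ on $W$ such that
$$|\lambda_s|\le1,\qquad \LL\lambda_s(v)\ge s^{-3\kappa}|v|^2\qquad\text{on }W\cap\{|\rho|\le s\}.$$
\end{lem}

\begin{proof}
Let $W$ be a thin tube over a relatively compact neighborhood $\Gamma_0$ of $K$ in $\Gamma$. Choose finitely many sections $X_i$ of $T^J\Gamma$ that span it over $\overline{\Gamma_0}$. Extend the iterated derivatives $X_I\ell$ smoothly off $\Gamma$, and put $S_k=\sum_{|I|\le k}(X_I\ell)^2$. By Lemma \ref{levi} there is $n\ge1$ with $S_n>0$ on $\overline{\Gamma_0}$. On $\Gamma_0$ we write $\Lambda u=\LL u(e)$, where $e$ is a unit complex tangent vector. Since $\sum_{|I|\le k}|\partial(X_I\ell)(e)|^2\gtrsim S_{k+1}-S_0$, we have
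\begin{equation}\label{sk}
|dS_k|\lesssim\sqrt{S_k},\qquad \Lambda S_k\ge cS_{k+1}-C\sqrt{S_k}.
\end{equation}

Let $\chi$ be a smooth function with $\chi(y)=y$ on $[0,1]$, constant on $[2,\infty)$. Let $\theta$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For small $\eps$ put $\eps_n=\eps$ and $\eps_k=\eps_{k+1}^5$. For $0\le k<n$ define
$$\theta_k=\theta(S_{k+1}/\eps_{k+1}^2),\qquad u_k=\eps_{k+1}^4\,\theta_k^2\,\chi(S_k/\eps_k^2).$$
By (\ref{sk}), the derivatives of $\theta_k$ of order $i=1,2$ are $O(\eps_{k+1}^{-i})$, and $|\Lambda u_k|\lesssim\eps_k^{-2}$. Where $S_k<\eps_k^2$, the product rule and (\ref{sk}) give
$$\Lambda u_k\ge c\,\theta_k^2\eps_{k+1}^{-4}-C\theta_k\eps_{k+1}^{-2}-C\ge c'\theta_k^2\eps_{k+1}^{-4}-C'.$$

Put $u=\sum u_k$ and $A=\eps_0^{-4}$. At a point of $\Gamma_0$ with $\ell<\eps_0$, let $j\ge1$ be the least index with $S_j\ge\eps_j^2$. Then $\theta_{j-1}=1$, and so
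$$\Lambda(u+A\rho)\ge\Lambda u\ge c'\eps_j^{-4}-C\eps_j^{-2}\ge\eps^{-3}.$$
At a point with $\ell\ge\eps_0$ we have $\Lambda(u+A\rho)\ge\eps_0^{-3}-C\eps_0^{-2}\ge\eps^{-3}$ as well. The full Levi form of $u+A\rho$ is $O(A)$, and $\LL(\rho^2)=2|\partial\rho|^2$ on $\Gamma$. By the Cauchy-Schwarz inequality, $\lambda=u+A\rho+A^2\rho^2$ therefore satisfies $\LL\lambda(v)\ge\frac12\eps^{-3}|v|^2$ for all vectors $v$ at points of $\Gamma_0$. Its $\mathcal C^3$ norm is $O(A^2)$. Hence $\LL\lambda(v)\ge\eps^{-2}|v|^2$ and $|\lambda|\le1$ on $\{|\rho|\le A^{-2}\}$. It remains to take $s=A^{-2}$, which is a fixed power of $\eps$.
\end{proof}

We now use these weights in the construction of K.Diederich-J.E.Forn\ae ss \cite{df1}, adapted to almost complex manifolds by K.Diederich-A.Sukhov \cite{ds}. We let the exponent tend to one with the scale. Put $h=-\rho$, $s_j=2^{-j}$ and $\gamma_j=s_j^\kappa$.

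\begin{lem}\label{barrier}
Let $s$ be small and $\gamma=s^\kappa$. There is a smooth strictly plurisubharmonic function $b_s$ on $W\cap\{0<h\le s\}$ with
\begin{equation}\label{bs}
e^{-\gamma}(s/h)^\gamma\le-b_s/h\le(s/h)^\gamma .
\end{equation}
Moreover, on the trace of $D$ on a neighborhood of $K$ there is a function $\varphi\approx-h$ which is locally the maximum of finitely many smooth plurisubharmonic functions.
\end{lem}

\begin{proof}
Put $\psi=\frac{\gamma}{3}e^{\lambda_s-1}$, $Y=-\log h+\psi$ and $b_s=-s^\gamma e^{-(1-\gamma)Y}$. Since $0\le\psi\le\gamma/3$, we have (\ref{bs}). The Levi form of $b_s$ is a positive multiple of $\LL Y-(1-\gamma)|\partial Y|^2$. With $y=|\partial\rho(v)|/h$, we have $\LL Y=\LL\rho/h+y^2+\LL\psi$, and
\begin{align*}
(1-\gamma)|\partial Y|^2&\le(1-\gamma/2)y^2+3\gamma^{-1}|\partial\psi|^2,\\
\LL\rho/h&\ge-(\gamma/2)y^2-C\gamma^{-1}|v|^2,\\
\LL\psi&\ge c\gamma^{-2}|v|^2+3\gamma^{-1}|\partial\psi|^2 .
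\end{align*}
The second line follows from (\ref{psc}) and the third from Lemma \ref{weights}. Thus $\LL b_s>0$ for small $s$.

Fix a large $j_0$. The numbers $C_j=\exp(2\sum_{j_0\le i<j}\gamma_i)$ are bounded. Define
$$\varphi=\max\{C_jb_{s_j}:\ j\ge j_0,\ h\le s_j\}.$$
By (\ref{bs}), $C_jb_{s_j}<C_{j-1}b_{s_{j-1}}$ on $\{h=s_j\}$. So on $\{0<h<s_{j_0}\}$ the function $\varphi$ is locally the maximum of a fixed finite family. Again by (\ref{bs}), each term is at most $-h/e$, and the term with $s_{j+1}<h\le s_j$ is at least $-2C_jh$.
\end{proof}

\subsection{Distance to the boundary}

In the rest of the paper $f$ is as in Theorem B, and objects attached to the target carry a prime.

\begin{prop}\label{hopf}
Near each $p\in\Gamma$ we have $\dist(f(a),\Gamma')\approx\dist(a,\Gamma)$.
\end{prop}

\begin{proof}
Replace $h'$ by $h'+Ah'^2$ with $A$ large. Then at each point near $K'$ there is a complex line on which $\LL h'>0$. Near $p$, the function $\tilde h=h'\circ f$ is positive in $D$ and extends continuously by zero to $\Gamma$.

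Let $\varphi'$ be given by Lemma \ref{barrier} for $K'$. Near $p$, the function $\varphi'\circ f$ is negative, and it is locally a maximum of smooth subsolutions of $\Delta_J$. Comparison with Hopf's barrier, in interior tangent balls of fixed radius, gives $\varphi'\circ f\le-ch$. Hence $\tilde h\gtrsim h$.

For the opposite inequality we use Lemma \ref{barrier} for a compact neighborhood of $p$ in $\Gamma$. In Euclidean coordinates centered at $p$, put $r_j=r+\sum_{i\ge j}\sqrt{\gamma_i}$, with $r$ small and $j$ large, and
$$\mu_j=\sup\{\tilde h(a):\ |a|\le r_j,\ 0<h(a)\le s_j\}.$$
Let $|a_0|\le r_{j+1}$ and $0<h(a_0)\le s_{j+1}$. Write $s=s_j$ and $\gamma=\gamma_j$. On the compact set $E=\{0\le h\le s,\ |a-a_0|^2\le\gamma\}$ consider
$$u=\frac{\tilde h}{\mu_j}+\Big(\frac{e^\gamma b_s}{s}+\gamma(\lambda_s-1)-\frac{|a-a_0|^2}{\gamma}\Big).$$
Then $u\le0$ on $\partial E$. The function in parentheses is strictly plurisubharmonic, because $\gamma\LL\lambda_s(v)\ge\gamma^{-2}|v|^2$. Since $df$ is a complex linear map between spaces of dimension two, at each point there is $v\ne0$ such that $df(v)$ lies in the line on which $\LL h'>0$. For this vector $\LL u(v)>0$. So $u$ has no interior maximum, and $u(a_0)\le0$. With (\ref{bs}) this gives
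$$\mu_{j+1}\le\big(e^{\gamma_j}2^{\gamma_j-1}+2\gamma_j\big)\mu_j\le\tfrac12(1+C\gamma_j)\mu_j.$$
As $\sum\gamma_j<\infty$, we get $\mu_j\lesssim s_j$. Hence $\tilde h\lesssim h$ near $p$.
\end{proof}

\section{Estimates of the Kobayashi pseudometric}

In this section we compare the Kobayashi pseudometric with the norm
$$N(a,v)=|(d_o\Phi_a)^{-1}v|,\qquad a\in D\cap U,\quad v\in T_aM.$$
By (\ref{tau}),
\begin{equation}\label{rough}
\delta_a^{-1/m}|v|\lesssim N(a,v)\lesssim\delta_a^{-1}|v|.
\end{equation}

\subsection{Changes of charts}

\begin{lem}\label{change}
\begin{enumerate}
\item Let $b\in D\cap\Phi_a(B_R)$ and $\sigma=\delta_b/\delta_a$. Then
$$\Phi_a^{-1}\circ\Phi_b=\Theta\circ\diag(r,\sigma),\qquad \sigma\lesssim r\lesssim\sigma^{1/m}\lesssim1,$$
where $\Theta$ lies in a compact subset of $\G$. This set and the constants depend on $R$. In particular, for $v\in T_bM$,
\begin{equation}\label{comp}
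\sigma N(b,v)\lesssim|d\Phi_a^{-1}(v)|\lesssim\sigma^{1/m}N(b,v).
\end{equation}
\item If $b$ is joined to $a$ by a curve of $N$-length at most $L$, then $\Phi_a^{-1}\circ\Phi_b$ lies in a compact subset of $\G$ depending on $L$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\sigma=-\rho_a(\Phi_a^{-1}b)\lesssim1$, so the point $Z=\Phi_a^{-1}(q_b)\in\partial\Omega_a$ is bounded. By (\ref{tau}), it suffices for (1) to show that
$$\Theta_1=\Phi_a^{-1}\circ\Psi_{q_b}\circ\diag(\tau_a,\delta_a)$$
stays in a compact subset of $\G$, and that $\tau(q_b,\delta_a)\approx\tau_a$. We check this along sequences with $\delta_a\to0$, $P_a\to P$ and $Z\to(z_0,w_0)$.

Let $S_a(z,w)=(z,w-P_a(z))$, and let $S$ be its limit. The structure $S_a^*J_a$ maps $\partial_x$ to $\partial_t$ along $\{x=0\}$, and it converges smoothly to $S^*J_{st}$. The map $S_a^{-1}\circ\Theta_1$ has all the properties listed in Lemma \ref{normal} for this structure at the point $S_a^{-1}Z$. By the uniqueness and continuity in that lemma, $\Theta_1$ converges in $\G$ to
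$$(z,w)\mapsto(z_0+z,\ w_0+w+E(z)),$$
where $E$ is the holomorphic polynomial with $E(0)=0$ that removes the pure terms from $\re w_0+\re E(z)+P(z_0+z)$. Now $\rho_a\circ\Theta_1=\re w+\delta_a^{-1}P^{q_b}(\tau_az)$. So $\delta_a^{-1}P^{q_b}(\tau_az)$ converges to the nonpure part of $P(z_0+z)$, which is nonzero because $\Delta P\not\equiv0$. Hence $\tau(q_b,\delta_a)/\tau_a$ has a positive finite limit. This proves (1).

By (\ref{comp}), $N$ is comparable on $\Phi_a(B^0)$ to the Euclidean metric of the chart. So a curve starting at $a$, of $N$-length less than a fixed constant, stays in $\Phi_a(B^0)$, where $1/2\le\sigma\le2$. For such curves (2) follows from (1). In general we cut the curve into boundedly many such pieces and compose the changes of charts.
\end{proof}

\subsection{Sharp estimates}

In $\C^2$ the following estimate is due to D.Catlin \cite{ca2}. For a plurisubharmonic defining function and type at most four, the lower bound is in \cite{be1}. We use the renormalization argument of F.Berteloot \cite{bt}, as is done there.

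\begin{prop}\label{kob}
Let $W$ be a neighborhood of $p$ carrying a bounded smooth function $\lambda$ with $\LL\lambda(v)\ge|v|^2$. Then $K_{D\cap W}(a,v)\approx N(a,v)$ for $a\in D$ close to $p$.
\end{prop}

\begin{proof}
The upper bound follows from Lemma \ref{conv} and from the existence of $J_a$-holomorphic discs in $B^0$.

For the lower bound we first localize discs, following N.Sibony \cite{sib} and H.Gaussier-A.Sukhov \cite{gs1}. For $a$ near $p$, let $Z_a$ be coordinates centered at $a$ in which $J(a)=J_{st}$. By Chirka's lemma \cite[Lemma 1.4]{ir}, the function $\log|Z_a|+A|Z_a|$ (with the Euclidean norm) is plurisubharmonic near $a$, uniformly in $a$. Multiply it by a cutoff function and add a large multiple of $\lambda$. We obtain a plurisubharmonic function $G_a$ on $W$, uniformly bounded above, with $G_a=\log|Z_a|+O(1)$ near $a$. If $u:\D\to W$ is $J$-holomorphic and $u(0)=a$, the maximum principle for $G_a\circ u-\log|\zeta|$ gives $|d_0u|\le C$. Consequently there is $r>0$ such that every disc in $W$ centered close enough to $p$ maps $\{|\zeta|\le r\}$ into a fixed compact subset of $U$, with $|du|\le C$ there.

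Suppose now that the lower bound fails. Then there are such discs $u_\nu:\D\to D\cap W$ for which
$$M_\nu(\zeta)=\sup_{|\xi|=1}N\big(u_\nu(\zeta),d_\zeta u_\nu(\xi)\big)$$
satisfies $M_\nu(0)\to\infty$. Let $\zeta_\nu$ maximize $(r-|\zeta|)M_\nu(\zeta)$, and set
$$v_\nu(\zeta)=u_\nu\big(\zeta_\nu+\zeta/M_\nu(\zeta_\nu)\big),\qquad a_\nu=v_\nu(0).$$
The $N$-norm of $dv_\nu$ equals $1$ at the origin, and it is at most $2$ on discs of radii tending to infinity. By (\ref{rough}), $\delta_{a_\nu}\lesssim1/M_\nu(\zeta_\nu)\to0$. By Lemma \ref{change}, the maps $\Phi_{a_\nu}^{-1}\circ v_\nu$ are locally bounded in $\mathcal C^1$. A subsequence converges to a nonconstant holomorphic map $(g_1,g_2):\C\to\overline{\Omega_P}$, where $P$ is a model polynomial. The function $\re g_2+P(g_1)$ is subharmonic and bounded above, hence constant. So $\Delta P(g_1)|g_1'|^2=0$. It follows that $g_1$, and then $g_2$, is constant, a contradiction.
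\end{proof}

\subsection{H\"older extension}

Fix $p\in\Gamma$, and let $m$ bound the types at $p$ and on $K'$.

\begin{cor}\label{holder}
Near $p$, the map $f$ extends to $\Gamma$ as a H\"older map of exponent $1/m$. In the charts attached to $p$ and to $p'=f(p)\in K'$ we have
\begin{equation}\label{lip}
\delta_{f(a)}\approx\delta_a,\qquad N'\big(f(a),df(v)\big)\lesssim N(a,v).
\end{equation}
\end{cor}

\begin{proof}
By Lemma \ref{weights}, some neighborhood $W'$ of $K'$ satisfies the hypothesis of Proposition \ref{kob}. So does a small neighborhood $W$ of $p$, and we may assume $f(D\cap W)\subset D'\cap W'$. Cover $K'$ by finitely many neighborhoods in which Proposition \ref{kob} holds. In each of them, (\ref{lip}) follows from Proposition \ref{hopf} and from the decreasing property of the Kobayashi pseudometric. With (\ref{rough}) we get $|d_af|\lesssim\delta_a^{1/m-1}$, and the H\"older extension follows by integration. The same argument then gives (\ref{lip}) in the chart attached to $p'$.
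\end{proof}

\section{Smooth extension up to the boundary}

The main result of this section is the following (see also Theorem B).

\begin{theo}\label{main}
The map $f$ is smooth up to $\Gamma$ in a neighborhood of $p$.
\end{theo}

\subsection{The scaling method}

For $a\in D$ close to $p$ we consider the $(J_a,J'_{f(a)})$-holomorphic map
$$F_a=(\Phi'_{f(a)})^{-1}\circ f\circ\Phi_a .$$
It is defined on $\overline{\Omega_a}\cap B_R$ when $\delta_a$ is small, it fixes $o$, and by (\ref{lip})
\begin{equation}\label{rhoF}
\rho'_{f(a)}\circ F_a\approx\rho_a .
\end{equation}
For functions defined on the varying sets $\overline{\Omega_a}$, locally uniform convergence \emph{up to the boundary} means locally uniform convergence on $\{x\le0\}$ after composition with $S_a(z,w)=(z,w-P_a(z))$.

\begin{prop}\label{compact}
The maps $F_a$ are uniformly bounded and uniformly H\"older on $\overline{\Omega_a}\cap B_R$, for each $R$. Every sequence with $\delta_a\to0$ has a subsequence along which $P_a$ and $P'_{f(a)}$ converge to model polynomials $P$ and $P'$, and $F_a$ converges to a map $F$, smoothly on compact subsets of $\Omega_P$ and locally uniformly up to the boundary. The map $F:\Omega_P\to\Omega_{P'}$ is holomorphic, continuous on $\overline{\Omega_P}$, and $\rho_{P'}\circ F\approx\rho_P$.
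\end{prop}

\begin{proof}
A point of $B_R\cap\{\rho_a\le-1\}$ is joined to $o$ by a bounded path in $\{\rho_a\le-1\}$ of bounded Euclidean length. By (\ref{comp}) the corresponding path in $D$ has bounded $N$-length. By (\ref{lip}) and Lemma \ref{change}(2), $F_a$ is bounded at such points.

Any other point of $\Omega_a\cap B_R$ is of the form $\Phi_a^{-1}(b_s)$, where $b_s=q_b-(0,s\delta_b)$ with $0<s<1$, the point $\Phi_a^{-1}(b)$ is bounded, and $\delta_b=\delta_a$. We have $N(b_s,\partial_sb_s)=1/s$. Let $c\in D'$ have the same foot as $f(b)$, with $\delta_c=A\delta_{f(b)}$, where $A>1$. The curve $s\mapsto(\Phi'_c)^{-1}f(b_s)$ passes through $(0,-1/A)$ for $s=1$. By (\ref{comp}) and (\ref{lip}), as long as it stays in $B_2$ its speed is at most $C(s/A)^{1/m}/s$, with $C$ independent of $A$. We fix $A$ so large that the integral of this bound over $(0,1)$ is less than $1$. Then the curve never leaves $B_2$, and so $f(b_s)\in\Phi'_{f(b)}(B_{2A})$. By Lemma \ref{change}(2), $(\Phi'_{f(a)})^{-1}\circ\Phi'_{f(b)}$ stays in a compact subset of $\G$. Thus $F_a$ is bounded on $\Omega_a\cap B_R$.

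We may now apply (\ref{comp}) in the source and in the target. With (\ref{lip}) this gives
$$|dF_a|\lesssim|\rho_a|^{1/m-1}\quad\text{on }\Omega_a\cap B_R .$$
The H\"older bound follows by integration. The other assertions follow from Lemma \ref{conv}, (\ref{ell}) and (\ref{rhoF}).
\end{proof}

By Proposition \ref{liou1} of the Appendix, every such limit has the form
\begin{equation}\label{form}
F(z,w)=\big(g(z),\ cw+k(z)\big),
\end{equation}
where $c>0$ and $g$, $k$ are holomorphic polynomials with $1\le\deg g\le m$ and $\deg k\le m^2$.

\subsection{Approximation by polynomial maps}

Give $z,\bar z$ the weight $1$ and $w,\bar w$ the weight $m$. For $d\ge m$ let $\PP_d$ be the space of polynomial maps $G=(G_1,G_2):\C^2\to\C^2$ such that the monomials of $G_1$ have weight at most $d$, and those of $G_2$ have weight at most $md$. This is a finite dimensional vector space. It contains the maps (\ref{form}), and it is \emph{invariant under composition with $\G$ on both sides}.

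Fix $r_0>0$ and $R_0$ such that, for all $a\in D$ with $|a|\le r_0$, the map $F_a$ is defined and bounded by $R_0$ on $\overline{\Omega_a}\cap B_2$. Here $|a|$ is computed in the coordinates of $U$. Define
$$e(a)=\min_{G\in\PP_d}\ \max_{\overline{\Omega_a}\cap B_2}|F_a-G|,$$
and let $G_a$ be a minimizer. We have $e(a)\le R_0$, and $|G_a|\le2R_0$ on $\overline{\Omega_a}\cap B_2$.

For two points $a$, $b$, put $T=\Phi_a^{-1}\circ\Phi_b$ and $T'=(\Phi'_{f(a)})^{-1}\circ\Phi'_{f(b)}$. Then $F_a=T'\circ F_b\circ T^{-1}$, and $G=T'\circ G_b\circ T^{-1}$ belongs to $\PP_d$. It satisfies
\begin{equation}\label{transfer}
|F_a-G|\le\operatorname{Lip}\big(T'|_{B_{2R_0}}\big)\,e(b)\qquad\text{on }\overline{\Omega_a}\cap T(B_2).
\end{equation}

\begin{prop}\label{decay}
For every $\alpha\geq1$ there is $d$ such that $e(a)\lesssim\delta_a^\alpha$ for $|a|\le r_0/2$.
\end{prop}

\begin{proof}
The integer $d$ is chosen in Step 2. Let $\omega(a)=(r_0-|a|)^{m\alpha}$. We assume that $\omega(a)e(a)/\delta_a^\alpha$ is unbounded on $D\cap\{|a|<r_0\}$, and we derive a contradiction.

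\vskip 0.2cm
{\bf Step 1: choice of the points.} For $\eps>0$ the supremum of $\omega(a)e(a)/(\delta_a+\eps)^\alpha$ is finite, and it tends to infinity as $\eps\to0$. For $\eps=1/\nu$ choose $a_\nu$ at which this quotient is at least half of the supremum. We use the index $\nu$ for all objects attached to $a_\nu$ and to $f(a_\nu)$, and we put $e_\nu=e(a_\nu)$. Then $\omega(a_\nu)e_\nu/\delta_\nu^\alpha\to\infty$. Since $e$ and $\omega$ are bounded, we get
\begin{equation}\label{sel1}
\delta_\nu^\alpha=o(e_\nu),\qquad \delta_\nu^{1/m}=o(r_0-|a_\nu|).
\end{equation}
The diameter of $\Phi_\nu(B_R)$ is $O(\delta_\nu^{1/m})$, so $\omega/\omega(a_\nu)\to1$ on this set. Hence, for each $R$ and all large $\nu$,
\begin{equation}\label{sel2}
e(b)\le3\max(1,\delta_b/\delta_\nu)^\alpha\,e_\nu\qquad\text{for }b\in D\cap\Phi_\nu(B_R).
\end{equation}
We pass to a subsequence as in Proposition \ref{compact}. The limit $F$ belongs to $\PP_d$ by (\ref{form}). Therefore $e_\nu\to0$, and $G_\nu\to F$ in $\PP_d$. Set
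$$V_\nu=(F_\nu-G_\nu)/e_\nu .$$
Then $|V_\nu|\le1$ on $\overline{\Omega_\nu}\cap B_2$, which contains $B^0$.

\vskip 0.2cm
{\bf Step 2: large scales.} Fix $j\geq0$ and let $b_i=\Phi_\nu(0,-2^i)$ for $0\le i\le j$. We apply (\ref{transfer}) to $a=a_\nu$ and $b=b_j$. By (\ref{tau}), $T(B_2)\supset B_{2R}$ with $R=2^{j/m}$. By (\ref{lip}), the points $f(b_i)$ and $f(b_{i+1})$ are joined by a curve of bounded $N'$-length. So, by Lemma \ref{change}(2), $T'$ is a product of $j$ elements of a fixed compact subset of $\G$. The group $\G$ acts linearly on the finite dimensional space of polynomials of weight at most $m$. Hence the Lipschitz constant in (\ref{transfer}) is at most $C_1^{j+1}$, where $C_1\geq1$ \emph{does not depend on $d$}. Put
$$\beta=m(\alpha+\log_2C_1),$$
and choose for $d$ an integer with $d\ge m^2\beta$. By (\ref{transfer}) and (\ref{sel2}), for each $R=2^{j/m}$ and all large $\nu$ there is $Q_{\nu,R}\in\PP_d$ with
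\begin{equation}\label{large}
|V_\nu-Q_{\nu,R}|\le3C_1R^\beta\qquad\text{on }\overline{\Omega_\nu}\cap B_{2R}.
\end{equation}
Since $|V_\nu|\le1$ on $B^0$, the coefficients of $Q_{\nu,R}$ are $O(R^\beta)$. Thus
\begin{equation}\label{growth}
|V_\nu|\lesssim R^{\beta+md}\qquad\text{on }\overline{\Omega_\nu}\cap B_{2R}.
\end{equation}

\vskip 0.2cm
{\bf Step 3: equicontinuity at the boundary.} Fix $R$ and $0<\sigma<1$, and let $Z\in\partial\Omega_\nu\cap B_R$. We apply (\ref{transfer}) to $a=a_\nu$ and $b=\Phi_\nu(Z-(0,\sigma))$. By Lemma \ref{change}(1), $T(B_2)\supset Z+B_{c\sigma}$. The point $(\Phi'_\nu)^{-1}f(b)$ is bounded by Proposition \ref{compact}, and $\delta_{f(b)}/\delta_{f(a_\nu)}\approx\sigma$. The same lemma then shows that the Lipschitz constant in (\ref{transfer}) is at most $C_R\sigma^{1/m}$. By (\ref{sel2}), for large $\nu$ there is $Q\in\PP_d$ with
$$|V_\nu-Q|\le3C_R\,\sigma^{1/m}\qquad\text{on }\overline{\Omega_\nu}\cap(Z+B_{c\sigma}).$$
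This set contains a ball of radius comparable to $\sigma$, on which $Q$ is bounded by (\ref{growth}). So the gradient of $Q$ on $Z+B_1$ is bounded by a constant $C_{R,\sigma}$, independent of $\nu$ and $Z$. For $r\le c\sigma$, the oscillation of $V_\nu$ on $\overline{\Omega_\nu}\cap(Z+B_r)$ is therefore at most $6C_R\sigma^{1/m}+C_{R,\sigma}r$. As $\sigma$ is arbitrary, the sequence $V_\nu$ is equicontinuous at boundary points.

\vskip 0.2cm
{\bf Step 4: the linear problem.} We substitute $F_\nu=G_\nu+e_\nu V_\nu$ in the equation $dF_\nu\circ J_\nu=J'_\nu(F_\nu)\circ dF_\nu$. This gives
\begin{multline}\label{lin}
dV_\nu\circ J_\nu-J'_\nu(F_\nu)\circ dV_\nu\\
=\frac{J'_\nu(G_\nu)\circ dG_\nu-dG_\nu\circ J_\nu}{e_\nu}
+\frac{J'_\nu(F_\nu)-J'_\nu(G_\nu)}{e_\nu}\circ dG_\nu .
\end{multline}
The last term tends to zero locally uniformly, because $dJ'_\nu\to0$ and $V_\nu$ is locally bounded. In the first term on the right, replace $J_\nu$ and $J'_\nu$ by their Taylor polynomials from Lemma \ref{conv}(2). The error is $O(\delta_\nu^\alpha/e_\nu)$, which tends to zero by (\ref{sel1}). So the right side of (\ref{lin}) is $\Pi_\nu+o(1)$, where $\Pi_\nu$ is a polynomial matrix of degree bounded independently of $\nu$.

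After integration by parts, the left side is bounded against each test function supported in $B^0$. Since the $\Pi_\nu$ lie in a finite dimensional space, they are bounded, and we may assume that $\Pi_\nu\to\Pi$. On compact subsets of $\Omega_P$, the coefficients of the operator on the left of (\ref{lin}) converge smoothly to those of $V\mapsto dV\circ J_{st}-J_{st}\circ dV$, which is $-2i\bar\partial$. The interior $L^q$ estimates for $\bar\partial$ on functions then show that $V_\nu$ is bounded in $W^{1,q}_{loc}(\Omega_P)$ for all $1<q<\infty$. Together with Step 3, this shows that a subsequence of $V_\nu$ converges, locally uniformly up to the boundary, to a continuous map $V$ on $\overline{\Omega_P}$. It has polynomial growth by (\ref{growth}), and $\bar\partial V$ has polynomial coefficients.

On $\partial\Omega_\nu$ we have $\rho'_\nu(F_\nu)=0$, and hence
$$d\rho'_\nu(F_\nu)\,V_\nu=-\rho'_\nu(G_\nu)/e_\nu+O(e_\nu)$$
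on bounded sets. In the parametrization $w=-P_\nu(z)+it$ of $\partial\Omega_\nu$, the function $\rho'_\nu(G_\nu)/e_\nu$ is a polynomial in $(z,t)$ of bounded degree. A locally uniform limit of such polynomials is a polynomial. So $d\rho_{P'}(F)V$ is a polynomial in $(z,t)$ on $\partial\Omega_P$. By Proposition \ref{liou2} of the Appendix, $V$ is a polynomial map.

\vskip 0.2cm
{\bf Step 5: conclusion.} We claim that $V\in\PP_d$. Otherwise some component $V_i$ contains a monomial whose weight exceeds the allowed one. Take such a monomial of maximal weight, and let $\partial^I$ be the corresponding derivative in $z,\bar z,w,\bar w$. Then $\partial^IV_i$ is a nonzero constant, $\partial^I$ annihilates the $i$-th component of every element of $\PP_d$, and $|I|>d/m$.

Letting $\nu\to\infty$ in (\ref{large}), we find $Q_R\in\PP_d$ with $|V-Q_R|\le3C_1R^\beta$ on $\Omega_P\cap B_{2R}$. This set contains the ball of center $(0,-R)$ and radius $cR^{1/m}$. The polynomials $V-Q_R$ have bounded degree, so equivalence of norms on this ball gives
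$$|\partial^IV_i|\lesssim R^{\beta-|I|/m}.$$
The exponent is negative because $d\ge m^2\beta$. Letting $R\to\infty$ proves the claim.

Thus $G_\nu+e_\nu V\in\PP_d$, and on $\overline{\Omega_\nu}\cap B_2$ we have
$$|F_\nu-(G_\nu+e_\nu V)|=e_\nu|V_\nu-V|=o(e_\nu).$$
This contradicts the definition of $e_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\alpha$, take $d$ from Proposition \ref{decay}, and fix an integer $n>\max(md,\alpha)$. Let $|a|\le r_0/2$, with $\delta_a$ small. On $B^0$ the maps $F_a-G_a$ are $O(\delta_a^\alpha)$. They are bounded there in $\mathcal C^{2n}$, by Proposition \ref{compact} and because $G_a$ is bounded in $\PP_d$. By interpolation they are $O(\delta_a^{\alpha/2})$ in $\mathcal C^n(B^0)$.

The coefficients of $\Phi'_{f(a)}$ are bounded, and all derivatives of $\Phi_a^{-1}$ at $a$ are $O(\delta_a^{-1})$. So the derivatives of order $n$ at $a$ of
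$$f-\Phi'_{f(a)}\circ G_a\circ\Phi_a^{-1}$$
are $O(\delta_a^{\alpha/2-n})$. The map subtracted from $f$ belongs to $\PP_d$, so it has degree at most $md<n$. Therefore
$$|\nabla^nf(a)|\lesssim\delta_a^{\alpha/2-n}.$$
Integrating repeatedly in the variable $x$, we find that all derivatives of $f$ of order less than $\alpha/2$ are bounded on $D\cap\{|a|\leq r_0/4\}$. This neighborhood does not depend on $\alpha$, and $\alpha$ is arbitrary.
\end{proof}

This proves Theorem B. Theorem A is the case $\Gamma=\partial D$ and $K'=\partial D'$. For a biholomorphism we apply it to $f$ and to $f^{-1}$.

\subsection{Types and branching at the boundary}

\begin{cor}\label{cortype}
The type $l$ of $\Gamma$ at $p$ is a multiple of the type $l'$ of $\Gamma'$ at $p'=f(p)$. The differential $d_pf$ is invertible if and only if $l=l'$.
\end{cor}

\begin{proof}
Let $a=p-(0,\delta)$, $a'=p'-(0,\delta)$ and $\tilde F_\delta=(\Phi'_{a'})^{-1}\circ f\circ\Phi_a$. Since $F_a(0)$ is bounded and $\delta_{f(a)}\approx\delta$, Lemma \ref{change}(1) shows that $(\Phi'_{f(a)})^{-1}\circ\Phi'_{a'}$ stays in a compact subset of $\G$. So a sequence of maps $\tilde F_\delta$, with $\delta\to0$, converges to a map satisfying the hypotheses of Proposition \ref{liou1}. By Lemma \ref{type}, the limits $P$ and $P'$ are homogeneous of degrees $l$ and $l'$. Comparing degrees in (\ref{lap}) gives $l=l'\deg g$.

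By Proposition \ref{hopf}, $\rho'\circ f$ has a nonzero differential at $p$. So $d_pf$ is invertible if and only if its restriction to $T^J_p\Gamma$ is nonzero. Represent this restriction, in the charts $\Psi_p$ and $\Psi'_{p'}$, by a linear map $L:\C\to\C$. The first component of $\tilde F_\delta$ is $(\tau_a/\tau_{a'})(Lz+o(1))$, and $\tau_a/\tau_{a'}\approx\delta^{1/l-1/l'}$. If $l>l'$, boundedness forces $L=0$. If $l=l'$, then $L\ne0$ because $g$ is not constant.
\end{proof}

\subsection{The real analytic case}

\begin{theo}\label{analytic}
Assume that $(M,J)$, $(M',J')$, $\Gamma$ and $\Gamma'$ are real analytic. Then $f$ extends pseudoholomorphically to a neighborhood of $p$.
\end{theo}

\begin{proof}
The bundles $T^J\Gamma$ and $T^{J'}\Gamma'$ define real analytic CR structures of dimension three. By the Cauchy-Kovalevskaya theorem, they are locally isomorphic to real analytic hypersurfaces of $\C^2$. These hypersurfaces are of finite type by Lemma \ref{levi}. By Theorem \ref{main}, $f|_\Gamma$ is a smooth CR map. A theorem of X.Huang \cite{hu} states that continuous CR maps between real analytic hypersurfaces of finite type in $\C^2$ extend holomorphically. So $f|_\Gamma$ is real analytic.

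Thus $f$ is a solution, smooth up to the boundary, of the real analytic strongly elliptic system (\ref{ell}), with real analytic Dirichlet data on a real analytic hypersurface. By C.B.Morrey's theorem \cite{mo}, such a solution extends real analytically across the hypersurface. The equation $df\circ J=J'\circ df$ persists by analytic continuation.
\end{proof}

\section{Appendix: Two Liouville theorems on model domains}

In this appendix the structure is the standard one, and $P$, $P'$ are model polynomials. The first statement is related to known results on proper maps between rigid polynomial domains (see \cite{cp}). We prove it in the form that we need. The Wronskian below expresses the invariance of Segre varieties, as in the work of S.Webster \cite{we}.

\begin{prop}\label{liou1}
Let $F=(F_1,F_2):\Omega_P\to\Omega_{P'}$ be holomorphic and continuous on $\overline{\Omega_P}$, with $\rho_{P'}\circ F\approx\rho_P$. Then $F$ has the form (\ref{form}), and
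\begin{equation}\label{lap}
\Delta P'(g)\,|g'|^2=c\,\Delta P .
\end{equation}
\end{prop}

\begin{proof}
We first show that $\partial_wF_1=0$. For this we may assume that $F_1$ is not constant. Then it is not constant on $\partial\Omega_P$, by boundary uniqueness on the half-planes $\Omega_P\cap\{z=\mathrm{const}\}$. Note that $F$ maps $\partial\Omega_P$ to $\partial\Omega_{P'}$.

\vskip 0.2cm
{\bf Step 1: $F$ is smooth near some boundary point.} The zero set of $\Delta P'$ is the union of a finite set and of a real analytic curve. Suppose that it contains the connected set $F_1(\partial\Omega_P)$. Then near some strictly pseudoconvex boundary point, $\phi\circ F_1$ is real on $\partial\Omega_P$, where $\phi$ is a local conformal map. Small analytic discs attached to $\partial\Omega_P$ near this point fill an open subset of $\Omega_P$. On this subset $\phi\circ F_1$ is real, so $F_1$ is constant, a contradiction.

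Hence $F$ maps some strictly pseudoconvex point to a strictly pseudoconvex point. By the theorem of S.Pinchuk-Sh.Tsyganov \cite{pt}, continuous CR maps between smooth strictly pseudoconvex hypersurfaces of $\C^2$ are smooth. So $F$ is smooth up to the boundary near that point.

\vskip 0.2cm
{\bf Step 2: a Wronskian vanishes.} Let $n=\deg P'$. Since $P'$ has no pure terms, $P'=\sum_{j=1}^{n-1}c_j(\bar z)z^j$. On $\partial\Omega_P$ we have
$$\overline{F_2}+2\sum_{j=1}^{n-1}c_j(\overline{F_1})F_1^j+F_2=0 .$$
This is a nontrivial linear relation, with antiholomorphic coefficients, among the components of $Y=(1,F_1,\dots,F_1^{n-1},F_2)$. View $P$ as a holomorphic polynomial in two variables, and put
$$L_\zeta=\partial_z-2P_z(z,\zeta)\partial_w,\qquad \mathcal W(z,w,\zeta)=\det\big(Y,L_\zeta Y,\dots,L_\zeta^nY\big).$$
The function $\mathcal W$ is holomorphic on $\Omega_P\times\C$. The field $L_{\bar z}$ is tangent to $\partial\Omega_P$ and annihilates antiholomorphic functions. Applying its powers to the relation, we get $\mathcal W(z,w,\bar z)=0$ on the open piece of the boundary found in Step 1. By boundary uniqueness in $w$, we have $\mathcal W(z,w,\bar z)=0$ on an open subset of $\Omega_P$. Hence $\mathcal W\equiv0$.

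The polynomial $P_z(z,\zeta)$ has positive degree in $\zeta$. Let $\zeta^{i}u(z)$ be its leading term. As $\zeta\to\infty$, the field $\zeta^{-i}L_\zeta$ tends to $-2u(z)\partial_w$. Therefore
$$\det\big(Y,\partial_wY,\dots,\partial_w^nY\big)\equiv0 .$$
So for each $z$ the components of $Y(z,\cdot)$ are linearly dependent. Either $F_1(z,\cdot)$ is constant, or $F_2(z,\cdot)=Q(F_1(z,\cdot))$ for a holomorphic polynomial $Q$ of degree less than $n$.

\vskip 0.2cm
{\bf Step 3: the second case does not occur.} Fix such a $z$, and put $s=-\rho_P(z,w)$. We have $P'(F_1)+\re Q(F_1)\approx-s$. In particular
\begin{equation}\label{lower}
|F_1|\gtrsim s^{1/n}\qquad\text{for large }s.
\end{equation}
Write the top degree part of $P'$ as $r^n\chi(\theta)$ in polar coordinates. It is subharmonic and not harmonic, so $\chi''+n^2\chi$ is a nonzero nonnegative trigonometric polynomial. Integration by parts gives, for every $\theta$,
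$$\chi(\theta)+\chi(\theta+\pi/n)=\frac1n\int_0^{\pi/n}(\chi''+n^2\chi)(\theta+y)\sin(ny)\,dy>0 .$$
By continuity there is $\eps>0$ such that $\{\chi<\eps\}$ contains no closed arc of length $\vartheta=\pi/n-\eps$.

For $s$ larger than some $s_0$, the inequality $P'(F_1)+\re Q(F_1)<0$ and (\ref{lower}) give $\chi(\arg F_1)<\eps$. So $F_1(z,\cdot)$ maps the half-plane $\{s>s_0\}$ into a sector of opening $\vartheta$. By the Schwarz lemma, $|F_1|\lesssim s^{\vartheta/\pi}$ as $s\to\infty$ with $t$ fixed. Since $\vartheta/\pi<1/n$, this contradicts (\ref{lower}).

\vskip 0.2cm
{\bf Step 4: conclusion.} In all cases $F_1=g(z)$ with $g$ entire. For fixed $z$, the function $\re F_2+P'(g(z))$ is negative and harmonic in a half-plane, with zero boundary values. So it equals $c(z)\rho_P$, with $c(z)>0$. Then $\partial_wF_2=c(z)$ is holomorphic and real, hence constant. Thus $F_2=cw+k(z)$, with $k$ entire, and
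$$\re k+P'(g)=cP .$$
Taking Laplacians gives (\ref{lap}). In particular $g$ is not constant. Polarize (\ref{lap}) and give the conjugate variable a generic value. We obtain a nonconstant holomorphic polynomial $Q_1$ such that $(Q_1\circ g)'$ is a polynomial of degree at most $m-2$. Hence $g$ is a polynomial of degree less than $m$, and then $k$ is a polynomial of degree at most $m^2$.
\end{proof}

\begin{prop}\label{liou2}
Let $F$ be as in Proposition \ref{liou1}. Let $V=(V_1,V_2):\overline{\Omega_P}\to\C^2$ be continuous and of polynomial growth. Assume that $\bar\partial V$ has polynomial coefficients in $\Omega_P$, and that
$$d\rho_{P'}(F)V=\re\big(V_2+2P'_z(g(z))V_1\big)$$
is a polynomial in $(z,t)$ on $\partial\Omega_P$. Then $V$ is a polynomial map.
\end{prop}

\begin{proof}
A $\bar\partial$-closed $(0,1)$-form with polynomial coefficients has a polynomial primitive. Subtracting one from $V$ preserves the hypotheses, since $g$ is a polynomial. So we may assume that $V$ is holomorphic, with $|V|\lesssim(1+|z|+|w|)^n$.

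Fix $z$. The function $u(w)=V_2+2P'_z(g(z))V_1$ is holomorphic in the half-plane $\re w<-P(z)$. On the boundary line its real part is a real polynomial $\pi(t)$. So $u(w)-\pi(-i(w+P(z)))$ has zero real part on this line. By the Schwarz reflection principle it extends to an entire function of polynomial growth. Hence $u$ is a polynomial in $w$, of degree at most $n$ by the bound on $V$. We obtain
$$\partial_w^{n+1}V_2+2P'_z(g(z))\,\partial_w^{n+1}V_1=0\qquad\text{on }\Omega_P .$$
Applying $\partial_{\bar z}$ gives $\Delta P'(g)\,\overline{g'}\,\partial_w^{n+1}V_1=0$. By (\ref{lap}), the factor $\Delta P'(g)\overline{g'}$ is nonzero on a nonempty open set. Therefore $\partial_w^{n+1}V_1=0$, and then $\partial_w^{n+1}V_2=0$.

Thus $V=\sum_{j\le n}V^j(z)w^j$ with entire coefficients $V^j$. Lagrange interpolation at the points $w=-P(z)-j$, $1\le j\le n+1$, shows that these coefficients have polynomial growth. They are therefore polynomials.
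\end{proof}

\end{document}
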